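\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\TIL}{\mathsf{til}}
\newcommand{\FCOV}{\mathsf{fcov}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathcal{F}_F}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Short proofs for tilings in graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Hladk\'y, Hu and Piguet on tilings in graphons, for an arbitrary graph $F$ and an arbitrary graphon. The transference theorem follows by packing copies of $F$ greedily subject to quotas, without the regularity lemma, the blow-up lemma or linear programming. The LP duality theorem follows by separating two convex sets in $\mathcal{L}^1$, without discretization. The two proofs are independent of each other, and the second is a direct analytic argument of the kind that Hladk\'y, Hu and Piguet asked for.
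\end{abstract}

\maketitle

\section{Towards direct proofs for limits of tilings}\label{sec:intro}

Limits of dense graphs~\cite{LS,Lovasz} are designed to record subgraph densities, and it takes extra work to read other parameters from them. One such parameter is the \emph{tiling number} $\TIL(F,G)$, the largest number of vertex-disjoint, not necessarily induced, copies of a graph $F$ in a graph $G$.

Hladk\'y, Hu and Piguet~\cite{HHP} attached to every graphon $W$ a tiling number $\TIL(F,W)$ and a fractional cover number $\FCOV(F,W)$. They proved that if graphs $G_n$ with $v(G_n)\to\infty$ converge to $W$, then
\begin{equation}\label{eq:main}
\liminf_n\frac{\TIL(F,G_n)}{v(G_n)}\;\ge\;\TIL(F,W)\;=\;\FCOV(F,W)\;.
\end{equation}
The inequality is their \emph{transference theorem} and the equality is their \emph{LP duality theorem}. Together these reduce the search for large tilings to the study of covers of one graphon. In this way a strengthening of Koml\'os's tiling theorem was obtained in~\cite{HHPKomlos}.

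The proof in~\cite{HHP} has three stages. First, weak$^*$ limits of covers are shown to be covers. This is used to deduce duality from finite linear programming, through a sequence of cleaned step approximations of $W$. Both results then enter the proof of transference, along with Szemer\'edi's regularity lemma, the inheritance of regularity by random subsets~\cite{GKRS}, and a weak blow-up lemma. In~\cite[Sections~4.2 and~6]{HHP} the authors ask for an argument that stays within functional analysis. We know of no other published proof of either theorem. The closest later work is that of Dole\v{z}al and Hladk\'y~\cite{DH}, who follow individual matchings ($F=K_2$) along a convergent sequence of graphons.

Here we prove each half of~\eqref{eq:main} directly.

For transference, we split the $v(F)$-tuples of vertices of $G_n$ into boundedly many boxes. A tiling of $W$ gives each box a quota, and we take any maximal family of disjoint copies of $F$ that respects the quotas. The boxes whose quota is not met turn out to carry little of the $F$-density of $W$. By absolute continuity, they also carry little of the tiling. Removing copies greedily is a familiar step in the regularity method (see the survey~\cite{KS}). The fact that large sub-boxes of a well-chosen box still span copies of $F$ is used, for a different purpose, in~\cite[Section~4.1]{HHP}.

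For duality, we show that a function which overloads some points can be scaled down to a tiling, at a cost no greater than the total overload. This makes two convex sets disjoint, and a functional separating them yields a cover. The idea comes from optimal transport. Beiglb\"ock, L\'eonard and Schachermayer~\cite[Section~2]{BLS} combine a similar scaling with the Hahn--Banach theorem in $\mathcal{L}^1$, and a finite form of the scaling appears in the rounding procedure of Altschuler, Weed and Rigollet~\cite[Algorithm~2]{AWR}. A bipartite analogue of $\FCOV(K_2,W)$ was studied earlier by Vershik, Zatitskiy and Petrov~\cite[Section~2.5]{VZP} under the name \emph{thickness}. We use no result of these papers, nor of~\cite{HHP}.

Section~\ref{sec:prelim} contains the notation and the tools. The theorems are stated in Section~\ref{sec:statements} and proved in Section~\ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:prelim}

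We keep the setting of~\cite{HHP}. Thus $(\Omega,\nu)$ is an atomless Borel probability space and $F$ is a fixed graph with vertex set $[k]$. All sets and functions are measurable, and integrals are taken with respect to the appropriate power of $\nu$. We write $\bx=(x_1,\ldots,x_k)$ and $a_+=\max(a,0)$. For a non-negative function $f$, its \emph{size} is $\|f\|=\int f$.

\subsection{Hahn--Banach Theorem}

We need the basic separation theorem~\cite[Theorem~3.4(a)]{Rudin} for the real space $\mathcal{L}^1(\Omega)$, whose dual is $\mathcal{L}^\infty(\Omega)$.

\begin{thm}\label{thm:HB}
Let $O,C\subset\mathcal{L}^1(\Omega)$ be disjoint non-empty convex sets, with $O$ open. Then there are $\fc\in\mathcal{L}^\infty(\Omega)$ and $\gamma\in\mathbb{R}$ such that $\int\fc f<\gamma\le\int\fc g$ for all $f\in O$ and $g\in C$.
\end{thm}

\subsection{Graphons}

A \emph{graphon} is a symmetric function $W:\Omega^2\to[0,1]$. Put
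\[
W^{\otimes F}(\bx)=\prod_{ij\in E(F)}W(x_i,x_j)
\qquad\text{and}\qquad
\FF(W)=\{\bx\in\Omega^k:W^{\otimes F}(\bx)>0\}\;.
\]
The \emph{cut-norm} is $\|U\|_\square=\sup_{S,T\subset\Omega}|\int_{S\times T}U|$. The \emph{cut-distance} of two graphons is the infimum of the cut-norm of their difference over all measure-preserving relabellings of one of them. It does not matter whether the relabellings are required to be bijections~\cite[Theorem~8.13]{Lovasz}.

Given a graph $G$, partition $\Omega$ into sets $(\Omega_v)_{v\in V(G)}$ of equal measure. The indicator function $W_G$ of the union of the sets $\Omega_u\times\Omega_v$ with $uv\in E(G)$ is a \emph{representation} of $G$. A relabelled representation is again a representation. So if $G_n\to W$ in the cut-distance, then we can choose representations with $\|W_{G_n}-W\|_\square\to0$.

The following is the usual counting lemma (cf.~\cite[Lemma~4.1]{LS}).

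\begin{lem}\label{lem:counting}
For graphons $U,W$ and functions $f_1,\ldots,f_k:\Omega\to[0,1]$ we have
\[
\Bigl|\int_{\Omega^k}\bigl(U^{\otimes F}(\bx)-W^{\otimes F}(\bx)\bigr)\prod_i f_i(x_i)\Bigr|\le e(F)\,\|U-W\|_\square\;.
\]
\end{lem}

\begin{proof}
Replace $U$ by $W$ on one edge $ij$ of $F$ at a time. With the variables other than $x_i,x_j$ fixed, the change has the form $\int(U-W)(x_i,x_j)\,a(x_i)\,b(x_j)$ with $0\le a,b\le1$. Since $a=\int_0^1\one_{\{a>s\}}\,\mathrm{d}s$, and likewise for $b$, this is at most $\|U-W\|_\square$ in absolute value.
\end{proof}

\subsection{Step functions}

Let $(\Omega_v)_{v\in V}$ be a partition of $\Omega$ into finitely many sets of equal measure. For $f\in\mathcal{L}^1(\Omega^k)$ and $X\subset V^k$, write
\[
f[X]=\sum_{\bv\in X}\int_{\Omega_{v_1}\times\cdots\times\Omega_{v_k}}f\;.
\]
When $V$ is partitioned into classes, a \emph{box} is a product of $k$ classes, not necessarily distinct. The boxes partition $V^k$. The next lemma is the density of step functions in $\mathcal{L}^1$, arranged so that no set $\Omega_v$ is split.

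\begin{lem}\label{lem:steps}
For every $f:\Omega^k\to[0,1]$ and $\eta>0$ there is $m\in\mathbb{N}$ with the following property. For every partition $(\Omega_v)_{v\in V}$ as above, there are a partition of $V$ into at most $m$ classes and a measure $\mu$ on $V^k$, uniform within each box, such that $|f[X]-\mu(X)|\le\eta$ for all $X\subset V^k$.
\end{lem}

\begin{proof}
Choose a partition $\Omega=P_1\sqcup\ldots\sqcup P_s$ and a function $h$ with a constant value $a_{\bj}\in[0,1]$ on each $P_{j_1}\times\cdots\times P_{j_k}$, such that $\|f-h\|_1\le\eta/2$. Put $q=\lceil2ks^k/\eta\rceil$ and $m=(q+1)^s$.

Given $(\Omega_v)_{v\in V}$, let $n=|V|$ and $p_j(v)=n\,\nu(P_j\cap\Omega_v)\in[0,1]$. Then
\[
h[\{\bv\}]=n^{-k}\sum_{\bj\in[s]^k}a_{\bj}\prod_{i}p_{j_i}(v_i)\;.
\]
Define $\mu(\{\bv\})$ by the same formula, with each $p_j(v)$ rounded down to a multiple of $1/q$. Each product changes by at most $k/q$, so $|h[X]-\mu(X)|\le ks^k/q\le\eta/2$ for all $X$. Finally, put two elements of $V$ in the same class if their $s$ rounded values agree.
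\end{proof}

\section{The theorems on tilings in graphons}\label{sec:statements}

The definitions and theorems in this section are those of~\cite{HHP}.

\subsection{Tilings and convergence}

The \emph{load} of an integrable function $\ft:\Omega^k\to[0,\infty)$ at a point $x\in\Omega$ is
\[
d_\ft(x)=\sum_{i=1}^k\int_{\Omega^{k-1}}\ft(x_1,\ldots,x_{i-1},x,x_{i+1},\ldots,x_k)\;.
\]
By Fubini's theorem, every bounded $\fc:\Omega\to\mathbb{R}$ satisfies
\begin{equation}\label{eq:load}
\int_\Omega\fc\,d_\ft=\int_{\Omega^k}\ft(\bx)\sum_i\fc(x_i)\;.
\end{equation}

\begin{defn}
An \emph{$F$-tiling} in a graphon $W$ is an integrable function $\ft:\Omega^k\to[0,\infty)$ that vanishes outside $\FF(W)$ and has $d_\ft(x)\le1$ for all $x\in\Omega$. We write $\TIL(F,W)$ for the supremum of $\|\ft\|$ over such functions.
\end{defn}

\begin{thm}[{Transference, \cite[Theorem~3.4]{HHP}}]\label{thm:transfer}
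If graphs $G_n$ with $v(G_n)\to\infty$ converge to a graphon $W$ in the cut-distance, then
\[
\liminf_n\frac{\TIL(F,G_n)}{v(G_n)}\ge\TIL(F,W)\;.
\]
\end{thm}

We prove this in Section~\ref{sub:transfer}.

\subsection{Covers and duality}

\begin{defn}
A \emph{fractional $F$-cover} of a graphon $W$ is a function $\fc:\Omega\to[0,1]$ with $\sum_i\fc(x_i)\ge1$ for almost every $\bx\in\FF(W)$. We write $\FCOV(F,W)$ for the infimum of $\|\fc\|$ over such functions.
\end{defn}

\begin{thm}[{LP duality, \cite[Theorem~3.16]{HHP}}]\label{thm:duality}
Every graphon $W$ satisfies $\TIL(F,W)=\FCOV(F,W)$.
\end{thm}

We prove this in Section~\ref{sub:duality}. Neither of our proofs needs the result on limits of covers with which the original argument begins. Since that result and its consequence for sequences of graphons are useful in their own right, we give a short proof of them in Section~\ref{sub:limits}.

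\begin{thm}[{\cite[Theorems~3.14 and~3.7]{HHP}}]\label{thm:limits}
Let $W,W_1,W_2,\ldots$ be graphons.
\begin{enumerate}
\item[(a)] If $\|W_n-W\|_\square\to0$ and $\fc_n$ is a fractional $F$-cover of $W_n$ for each $n$, then every weak$^*$ accumulation point of $(\fc_n)$ is a fractional $F$-cover of $W$.
\item[(b)] If $W_n\to W$ in the cut-distance, then $\liminf_n\TIL(F,W_n)\ge\TIL(F,W)$.
\end{enumerate}
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:duality}}\label{sub:duality}

Write $\tau=\TIL(F,W)$. For an $F$-tiling $\ft$ and a fractional $F$-cover $\fc$, identity~\eqref{eq:load} gives $\|\ft\|\le\int\fc\,d_\ft\le\|\fc\|$. Hence $\tau\le\FCOV(F,W)\le1$.

For the converse, call a bounded function $\ft:\Omega^k\to[0,\infty)$ a \emph{weighting} if it vanishes outside $\FF(W)$. We claim that every weighting satisfies
\begin{equation}\label{eq:trim}
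\|\ft\|\le\tau+\int_\Omega(d_\ft-1)_+\;.
\end{equation}
Indeed, put $r=1/\max(1,d_\ft)$ and $\ft'(\bx)=\ft(\bx)\prod_i r(x_i)$. As $r\le1$, we have $d_{\ft'}\le r\,d_\ft\le1$ everywhere, so $\ft'$ is an $F$-tiling and $\|\ft'\|\le\tau$. The inequality $1-\prod_i r(x_i)\le\sum_i(1-r(x_i))$ and~\eqref{eq:load} give
\[
\|\ft\|-\|\ft'\|\le\int_\Omega(1-r)\,d_\ft=\int_\Omega(d_\ft-1)_+\;,
\]
which proves~\eqref{eq:trim}.

Fix $a>\tau$. It suffices to find a fractional $F$-cover of size less than $a$. If $\FF(W)$ is null, the zero function will do. Otherwise the sets
\[
O=\Bigl\{f\in\mathcal{L}^1(\Omega):\int(f-1)_+<a-\tau\Bigr\}
\quad\text{and}\quad
C=\{d_\ft:\ft\text{ is a weighting of size }a\}
\]
are non-empty and convex, $O$ is open, and they are disjoint by~\eqref{eq:trim}. Take $\fc$ and $\gamma$ from Theorem~\ref{thm:HB}. Since $0\in O$, we have $\gamma>0$, and we rescale $\fc$ so that $\gamma=a$. Then:
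\begin{itemize}
\item $\int\fc<a$, because the constant function $1$ lies in $O$.
\item $\fc\ge0$ almost everywhere, because $-M\one_{\{\fc<0\}}\in O$ for every $M>0$. We may thus assume that $\fc\ge0$ everywhere.
\item The set $Z=\{\bx\in\FF(W):\sum_i\fc(x_i)<1\}$ is null. Otherwise $\ft=a\one_Z/\nu^k(Z)$ would have $d_\ft\in C$, while $\int\fc\,d_\ft<a$ by~\eqref{eq:load}.
\end{itemize}
So $\min(\fc,1)$ is a fractional $F$-cover of size less than $a$.\qed

\subsection{Proof of Theorem~\ref{thm:transfer}}\label{sub:transfer}

Fix an $F$-tiling $\ft$ in $W$ and $\epsilon\in(0,1)$. Since $\ft$ vanishes wherever $W^{\otimes F}$ does, the finite measure with density $\ft$ is absolutely continuous with respect to the measure with density $W^{\otimes F}$. Hence there is $\delta>0$ such that for all $Z\subset\Omega^k$,
\begin{equation}\label{eq:ac}
\int_Z W^{\otimes F}\le\delta\quad\Longrightarrow\quad\int_Z\ft\le\epsilon\;.
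\end{equation}
Put $\eta=\epsilon^k\delta/3$, and let $m$ be given by Lemma~\ref{lem:steps} for $W^{\otimes F}$ and $\eta$.

Let $G$ be a graph with vertex set $V$, $|V|=n$, that has a representation satisfying
\begin{equation}\label{eq:close}
k^2\bigl(\|W_G-W\|_\square+1/n\bigr)\le\eta/m^k\;.
\end{equation}
All but finitely many graphs of our sequence qualify. As $\ft$ and $\epsilon$ are arbitrary and $m$ does not depend on $G$, it suffices to show that
\begin{equation}\label{eq:goal}
\TIL(F,G)\ge(1-\epsilon)(\|\ft\|-\epsilon)\,n-m^k\;.
\end{equation}

Apply Lemma~\ref{lem:steps} to the partition $(\Omega_v)_{v\in V}$ underlying $W_G$, obtaining classes, at most $m^k$ boxes, and a measure $\mu$. Call $\bv\in V^k$ an \emph{embedding} if its entries are distinct and $v_iv_j\in E(G)$ for all $ij\in E(F)$. Give each box $B$ the \emph{quota} $\lfloor(1-\epsilon)\,n\,\ft[B]\rfloor$. Let $\cT$ be an inclusion-maximal family of pairwise vertex-disjoint embeddings such that $|\cT\cap B|$ is at most the quota of $B$ for every box $B$. Let $R\subset V$ be the set of vertices not used by $\cT$, and let $Y\subset V^k$ be the union of the boxes whose quota is not met.

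\smallskip
\emph{Step 1: $R$ contains at least an $\epsilon$-fraction of each class $A$.} Write $\Omega_A=\bigcup_{v\in A}\Omega_v$. An embedding in the box $B=A_1\times\cdots\times A_k$ uses exactly $|\{i:A_i=A\}|$ vertices of $A$. Summing the quotas with these multiplicities and using~\eqref{eq:load}, we get
\[
|A\setminus R|\le(1-\epsilon)\,n\int_{\Omega^k}\ft(\bx)\sum_i\one_{\Omega_A}(x_i)
=(1-\epsilon)\,n\int_{\Omega_A}d_\ft\le(1-\epsilon)|A|\;.
\]

\emph{Step 2: $W^{\otimes F}[Y\cap R^k]\le\eta$.} Let $B\subset Y$ be a box. By the maximality of $\cT$, the product set $B\cap R^k$ contains no embedding. So only tuples with a repeated entry contribute to $W_G^{\otimes F}[B\cap R^k]$, which is therefore at most $k^2/n$. Lemma~\ref{lem:counting}, applied to indicator functions, and~\eqref{eq:close} give $W^{\otimes F}[B\cap R^k]\le\eta/m^k$. Now sum over the boxes $B\subset Y$.

\smallskip
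\emph{Step 3: $\ft[Y]\le\epsilon$.} Since $\mu$ is uniform within each box, Steps~1 and~2 yield
\[
\epsilon^k\mu(Y)\le\mu(Y\cap R^k)\le W^{\otimes F}[Y\cap R^k]+\eta\le2\eta\;.
\]
Thus $W^{\otimes F}[Y]\le\mu(Y)+\eta\le3\eta/\epsilon^k=\delta$, and~\eqref{eq:ac} applies.

\smallskip
Every box outside $Y$ meets its quota, so $|\cT|\ge(1-\epsilon)\,n\,(\|\ft\|-\ft[Y])-m^k$. By Step~3, this gives~\eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:limits}}\label{sub:limits}

(a) Pass to a subsequence along which $\fc_n$ converges weak$^*$ to the given accumulation point $\fc$, and note that $0\le\fc\le1$ almost everywhere. Fix a product set $P\subset\Omega^k$. Since $\fc_n$ is a fractional $F$-cover of $W_n$,
\[
\int_P W_n^{\otimes F}(\bx)\Bigl(\sum_i\fc_n(x_i)-1\Bigr)\ge0\;.
\]
By Lemma~\ref{lem:counting}, applied to each of the $k+1$ terms, replacing $W_n$ by $W$ changes the integral by $o(1)$. By~\eqref{eq:load} with $\ft=\one_PW^{\otimes F}$ and weak$^*$ convergence, so does then replacing $\fc_n$ by $\fc$. Hence the function $W^{\otimes F}(\bx)(\sum_i\fc(x_i)-1)$ has a non-negative integral over every product set. It is therefore non-negative almost everywhere, which says that $\fc$ is a fractional $F$-cover of $W$.

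(b) After relabelling each $W_n$ by a bijection, we may assume that $\|W_n-W\|_\square\to0$. By Theorem~\ref{thm:duality}, $W_n$ has a fractional $F$-cover $\fc_n$ of size at most $\TIL(F,W_n)+1/n$. Take a subsequence along which $\TIL(F,W_n)$ tends to its limit inferior. By the Banach--Alaoglu theorem, the corresponding covers have a weak$^*$ accumulation point $\fc$. Part~(a) gives $\TIL(F,W)\le\|\fc\|\le\liminf_n\TIL(F,W_n)$.\qed

\section{A concluding remark: Duality beyond graphons}

Section~\ref{sub:duality} uses nothing about $\FF(W)$ except that it is measurable, and nothing about $\Omega$ except that it is a probability space. Hence Theorem~\ref{thm:duality} holds for every probability space $\Omega$, with an arbitrary measurable subset of $\Omega^k$ in place of $\FF(W)$. For finite $\Omega$ this includes the duality between fractional matchings and fractional covers in uniform hypergraphs. So the finite duality theorem, an input to the proof in~\cite{HHP}, comes out of the same argument.

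\end{document}
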